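\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Eh}{L}

\def\C{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Lattice point counting by second differences]
{Lattice Point Counting and Numerical Adjunction on Weighted Projective Planes by Second Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

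\keywords{Ehrhart quasi-polynomial, weighted projective plane, cyclic quotient singularity, difference operator}
\subjclass[2020]{52B20, 32S05, 14M25}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'in, Mart\'in-Morales and Ortigas-Galindo expressed the Ehrhart quasi-polynomial
of the triangle attached to a weighted projective plane as a virtual genus minus one correction
for each singular point. This note proves their formula in about a page by comparing second
differences. The proof uses no Dedekind sums, roots of unity, generating functions or Pick's
theorem. Short proofs of their two companion results, including the Numerical Adjunction Formula,
are also given.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the number of lattice points in a triangle with rational vertices,
and the way it is governed by the singularities of a weighted projective plane.
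Fix a triple $w=(w_0,w_1,w_2)$ of pairwise coprime positive integers, and write
$\bar w=w_0w_1w_2$ and $|w|=w_0+w_1+w_2$. For $d\in\ZZ$ put
\[
\Eh_w(d):=\#\{(x,y,z)\in\ZZ_{\geq0}^3\mid w_0x+w_1y+w_2z=d\}.
\]
This number is zero for $d<0$. For $d\geq0$ it is the Ehrhart quasi-polynomial of the triangle
$\{w_0x+w_1y+w_2z=1\}\subset\RR^3_{\geq0}$. It also equals $h^0(\PP^2_w,\cO(d))$.

When $w=(1,1,1)$, the number $\Eh_w(k-3)$ is the genus of a smooth plane curve of degree~$k$.
For general weights one compares $\Eh_w(k-|w|)$ with the \emph{virtual genus}
\[
g_{w,k}:=\frac{k(k-|w|)}{2\bar w}+1.
\]
Cogolludo-Agust\'in, Mart\'in-Morales and Ortigas-Galindo showed that the discrepancy is a sum of
periodic functions $\Delta_P$, one for each singular point of $\PP^2_w$
(see Definition~\ref{def-Delta}). Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{CMO16}}]\label{thm-main}
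For every $d\geq0$,
\[
\Eh_w(d)=g_{w,d+|w|}-\sum_{P\in\Sing(\PP^2_w)}\Delta_P(d+|w|).
\]
\end{thm}

The proof in~\cite{CMO16} writes both sides in terms of Fourier--Dedekind sums~\cite{BR07} and
matches them with the help of Rademacher's reciprocity law. The closest later work is the
simplified proof of Mart\'in-Morales~\cite{MM24}. There $\Eh_w(d)$ is computed by the residue
theorem. The resulting sums over roots of unity are then identified with the $\Delta_P$ by
applying the same computation to auxiliary weights $(p,q,1)$ and evaluating further such sums.
The formula can also be viewed as a case of Blache's Riemann--Roch theorem for normal
surfaces~\cite{Bla95}, once his correction term has been identified with $\Delta_P$.
A related formula with sums of integer parts was obtained by Binner~\cite{Bin20} from partial
fractions.

The proof given here never computes $\Eh_w$. We take second differences with steps $w_0$
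and~$w_1$. The lattice point count becomes the indicator function of the multiples of $w_2$, and
the virtual genus becomes the constant $1/w_2$. Two of the three corrections vanish, and the third
makes up exactly the difference. It remains to use that a function on $\ZZ$ with two coprime
periods is constant. No outside result is needed.

Some of the ingredients have precedents. Difference equations for partition functions are
classical, see for instance~\cite{DM88}. It is known that a difference operator cancels one factor
in the denominator of a Fourier--Dedekind sum~\cite{BRZ13,Tsu15}. Equation~\eqref{eq-local} below
is the counterpart of this fact for $\Delta_P$, read off directly from its definition. Our
extension of the count to negative degrees is the one suggested by Ehrhart reciprocity, or by
Serre duality as in~\cite{MM24}.

Two more results of~\cite{CMO16} give the formula its geometric meaning. They involve the
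invariants $\delta_P$ and $\kappa_P$ of a curve germ, recalled in \S\ref{sec-curves}. They are not
needed for Theorem~\ref{thm-main}, but we prove them as well.

\begin{thm}[{\cite[Theorem 1.2]{CMO16}}]\label{thm-local}
If $P$ is a cyclic quotient singularity of a surface $X$ and $f\in\cO_{X,P}(k)$ defines a reduced
curve germ, then
\[
\Delta_P(k)=\delta_P(f)-\kappa_P(f).
\]
\end{thm}

\begin{thm}[Numerical Adjunction Formula, {\cite[Theorem 1.3]{CMO16}}]\label{thm-adj}
An irreducible curve $\cC=\{f=0\}\subset\PP^2_w$ of degree $d$ and geometric genus $g(\cC)$
satisfies
\[
h^0(\PP^2_w,\cO(d-|w|))=g(\cC)+\sum_{P\in\Sing(\cC)}\kappa_P(f).
\]
\end{thm}

Both proofs start from the fact that $\kappa_P$ is the usual delta invariant of the abstract
curve. This fact is due to Cogolludo-Agust\'in and Mart\'in-Morales~\cite{CM19}, and it was
extended to rational singularities in~\cite{CLMN}. We rederive it from the classical theory of
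plane curves. Theorem~\ref{thm-local} then follows by computing one discriminant in two ways, and
Theorem~\ref{thm-adj} by computing one Euler characteristic in two ways.

Notation and classical facts are collected in \S\ref{sec-prelim}. The local invariants are studied
in \S\ref{sec-local}, which ends with the proof of Theorem~\ref{thm-local}. An example is worked
out in \S\ref{sec-example}, and Theorems~\ref{thm-main} and~\ref{thm-adj} are proved in
\S\ref{sec-proofs}. The whole proof of Theorem~\ref{thm-main} consists of Lemma~\ref{lem-local}
and the first proof in \S\ref{sec-proofs}.

\section{Definitions and Preliminaries}\label{sec-prelim}

\subsection{Quotient singularities}

Let $a,b$ be integers prime to $p\geq1$. The group $G$ of $p$-th roots of unity acts on $\C^2$ by
$\xi\cdot(x,y)=(\xi^ax,\xi^by)$. The quotient is denoted by $X=X(p;a,b)$, and the image of the
origin by~$P$. The module of \emph{$k$-invariant} germs is
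\[
\cO_{X,P}(k):=\{h\in\C\{x,y\}\mid h(\xi^ax,\xi^by)=\xi^kh(x,y)\text{ for all }\xi\in G\}.
\]
The plane $\PP^2_w$ is smooth away from its three coordinate points $P_0,P_1,P_2$. The point $P_i$
has type $(w_i;w_{i+1},w_{i+2})$, with indices modulo~$3$, and it is singular exactly when $w_i>1$.

\subsection{Difference operators}

For a function $F:\ZZ\to\QQ$ and $a\in\ZZ$, set
\[
\nabla_aF(k):=F(k+a)-F(k).
\]
These operators commute, and $\nabla_aF=0$ means that $a$ is a period of $F$. The periods of $F$
form a subgroup of $\ZZ$, so a function with two coprime periods is constant. We write $\one_p$
for the indicator function of $p\ZZ$, and $\{t\}=t-\lfloor t\rfloor$.

\subsection{Plane curve germs}\label{sec-plane}

This subsection is used only for Theorems~\ref{thm-local} and~\ref{thm-adj}.
Let $f\in\C\{x,y\}$ be reduced, with $f(0)=0$ and Milnor number~$\mu$. Put $R=\C\{x,y\}/(f)$ and
let $\bar R$ be its normalization. For $h\in\C\{x,y\}$ consider the form
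\[
\omega_h:=h\,\frac{dx\wedge dy}{f}.
\]
Its Poincar\'e residue $\eta_h=h\,dy/f_x=-h\,dx/f_y$ is a meromorphic form on the normalized
curve. The \emph{adjoint ideal} $\mathfrak a$ consists of those $h$ for which $\omega_h$ has no
pole along any exceptional curve obtained by successive point blow-ups over the origin.

\begin{thm}[Gorenstein, Rosenlicht; see \cite{Gor52}, \cite{Cas00}, {\cite[Chapter IV]{Ser59}}]
\label{thm-duality}
The ideal $\mathfrak a$ is the preimage of the conductor of $R$. The sum of residues over the
branches, $(h,\varphi)\mapsto\sum\Res(\varphi\,\eta_h)$, is a perfect pairing between
$\C\{x,y\}/\mathfrak a$ and $\bar R/R$.
\end{thm}

\begin{lemma}[Teissier, {\cite[Chapter II, Proposition 1.2]{Tei73}}]\label{lem-teissier}
If $f(0,y)$ has finite order $r$, then the intersection number $(f,f_y)_0$ equals $\mu+r-1$.
\end{lemma}

Finally, let $B$ be a reduced $\C\{u\}$-algebra with a finite basis $(e_i)$. Its discriminant is
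$\disc B=\det(\Tr(e_ie_j))$. A linear change of the $e_i$ multiplies it by the square of the
determinant. Hence, if $B\subset\bar B$ are two such algebras of the same rank,
\begin{equation}\label{eq-index}
\ord_u\disc B=\ord_u\disc\bar B+2\dim_\C\bar B/B.
\end{equation}

\section{Local invariants on quotient singularities}\label{sec-local}

In this section $P$ is the origin of $X=X(p;a,b)$, and $q$ is a positive integer with
$aq\equiv-b \pmod p$. In particular, $q$ is prime to~$p$.

\subsection{The correction term}

For $r\geq0$ put
\[
A_r:=\#\{(i,j)\in\ZZ_{\geq1}^2\mid pi+qj\leq qr\},
\qquad
\delta_r:=\frac{r(qr-p-q+1)}{2p}.
\]

\begin{dfn}[\cite{CMO16}]\label{def-Delta}
For $k\in\ZZ$, let $\Delta_P(k):=A_r-\delta_r$, where $0\leq r<p$ and $br\equiv k\pmod p$.
\end{dfn}

In~\cite{CMO16} this is stated for the type $(p;-1,q)$. One reaches that type by changing the
generator of $G$, which multiplies $a$, $b$ and $k$ by $-a^{-1}$ modulo $p$ and leaves $r$
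unchanged. By definition $\Delta_P$ has period $p$ and $\Delta_P(0)=0$. In particular
$\Delta_P=0$ if $p=1$.

\begin{lemma}\label{lem-local}
For every $r\geq0$ and every $k\equiv br\pmod p$,
\begin{equation}\label{eq-sum}
\Delta_P(k)=\sum_{m=0}^{r-1}\left(\frac{p-1}{2p}-\left\{\frac{qm}{p}\right\}\right).
\end{equation}
Moreover,
\begin{equation}\label{eq-local}
\nabla_a\nabla_b\,\Delta_P=\frac1p-\one_p.
\end{equation}
\end{lemma}

\begin{proof}
The row $j=r-m$ contributes $\lfloor qm/p\rfloor$ points to $A_r$. Thus
\[
A_r=\sum_{m=0}^{r-1}\left\lfloor\frac{qm}{p}\right\rfloor,
\qquad\text{while}\qquad
\delta_r=\sum_{m=0}^{r-1}\left(\frac{qm}{p}-\frac{p-1}{2p}\right).
\]
Subtracting gives~\eqref{eq-sum} for $r<p$. Any $p$ consecutive terms of~\eqref{eq-sum} add up to
zero, because $qm$ then runs over all residues modulo~$p$. So~\eqref{eq-sum} holds for all $r\geq0$.

Replacing $k$ by $k+b$ replaces $r$ by $r+1$, whence
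\[
\nabla_b\Delta_P(k)=\frac{p-1}{2p}-\left\{\frac{qr}{p}\right\}.
\]
Since $a\cdot qr\equiv-k\pmod p$, replacing $k$ by $k+a$ lowers $qr$ by one modulo~$p$. Therefore
\[
\nabla_a\nabla_b\Delta_P(k)=\left\{\frac{qr}{p}\right\}-\left\{\frac{qr-1}{p}\right\}.
\]
This equals $\frac1p-1$ if $p\mid qr$, that is, if $p\mid k$. Otherwise it equals $\frac1p$.
\end{proof}

\subsection{The invariants $\delta$ and $\kappa$ of a curve germ}\label{sec-curves}

Let $f\in\cO_{X,P}(k)$ be reduced with $f(0)=0$, and keep the notation of \S\ref{sec-plane}.
The curve $\cC=\{f=0\}/G\subset X$ has local ring $R^G$, with normalization $\bar R^G$.
Let $\rho$ be the number of branches of~$\cC$.

The invariant $\delta_P(f)$ of~\cite{CMO14} is defined by requiring $\rho-2\delta_P(f)$ to be the
orbifold Euler characteristic $(1-\mu)/p$ of the Milnor fiber. In other words,
\begin{equation}\label{eq-delta}
2\delta_P(f)=\rho+\frac{\mu-1}{p}.
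\end{equation}

To define $\kappa_P$, take an embedded $\mathbf{Q}$-resolution of $\cC\subset X$ that separates the
branches. Locally it is a finite quotient of a smooth chart, in which the total transform has
normal crossings and the strict transform is smooth. The form $\omega_h$ is $G$-invariant exactly
when $h\in\cO_{X,P}(k-a-b)$. Let $\cM$ be the space of such $h$ for which the pull-back of
$\omega_h$ is holomorphic off the strict transform. Such a pull-back is automatically logarithmic,
as $f$ is reduced. Following~\cite{CMO16}, set
\[
\kappa_P(f):=\dim_\C\cO_{X,P}(k-a-b)/\cM.
\]

\begin{prop}[cf.~\cite{CM19,CLMN}]\label{prop-kappa}
One has $\kappa_P(f)=\dim_\C\bar R^G/R^G$.
\end{prop}

\begin{proof}
Suppose a finite quotient map sends a prime divisor $E'$ onto $E$ with ramification index~$e$.
An invariant $2$-form $\omega$ satisfies $\ord_{E'}\omega+1=e(\ord_E\omega+1)$. So it has a pole
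along $E$ if and only if it has one along~$E'$.

Let $h\in\cM$. In a smooth chart $(s,t)$ of the resolution, $\omega_h$ is either holomorphic or a
holomorphic multiple of $ds\wedge dt/t$, where $t=0$ is the strict transform. Point blow-ups
preserve this description. By the previous paragraph, $\cM$ therefore consists of the
$h\in\cO_{X,P}(k-a-b)$ for which $\omega_h$ has no pole along any exceptional divisor over~$P$.
Applying the same paragraph to $\C^2\to X$, we get
$\cM=\mathfrak a\cap\cO_{X,P}(k-a-b)$.

Now let $G$ act on $\C\{x,y\}/\mathfrak a$ through its action on the forms $\omega_h$. The
invariant part has dimension $\kappa_P(f)$. The pairing of Theorem~\ref{thm-duality} is
$G$-invariant, because residues do not depend on coordinates. Hence $\kappa_P(f)$ is also the
dimension of $(\bar R/R)^G=\bar R^G/R^G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
As in~\cite{CMO16}, we first arrange that $x\nmid f$. This is achieved by the equivariant
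substitution $x\mapsto x+\lambda y^n$, with $n\geq1$, $bn\equiv a\pmod p$ and $\lambda$ generic.
Let $r$ be the order of $f(0,y)$, so that $k\equiv br\pmod p$.

By Weierstrass division, $1,y,\dots,y^{r-1}$ is a basis of $R$ over $\C\{x\}$. A monomial $x^iy^m$
is invariant if and only if $i\equiv qm\pmod p$. Hence, with $u=x^p$, the elements
\[
e_m=x^{p\{qm/p\}}\,y^m,\qquad 0\leq m<r,
\]
form a basis of $R^G$ over $\C\{u\}$. We compute the order of $\disc R^G$ in two ways.

First, the $e_m$ are also a basis of $R[1/x]$ over $\C\{x\}[1/x]$, with the same multiplication
table and hence the same discriminant. The discriminant of the basis $(y^m)$ is that of the
Weierstrass polynomial of~$f$. Its order in $x$ is $(f,f_y)_0=\mu+r-1$, by
Lemma~\ref{lem-teissier}. Thus
\[
\ord_u\disc R^G=\frac{\mu+r-1}{p}+2\sum_{m=0}^{r-1}\left\{\frac{qm}{p}\right\}.
\]

Second, $\bar R^G=\prod_{i=1}^{\rho}\C\{t_i\}$, with $u=t_i^{n_i}$ in the $i$-th factor and
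$\sum n_i=r$. Its discriminant has order $\sum(n_i-1)=r-\rho$. By~\eqref{eq-index} and
Proposition~\ref{prop-kappa},
\[
\ord_u\disc R^G=r-\rho+2\kappa_P(f).
\]

Equating the two expressions and using~\eqref{eq-delta}, we obtain
\[
\delta_P(f)-\kappa_P(f)=r\,\frac{p-1}{2p}-\sum_{m=0}^{r-1}\left\{\frac{qm}{p}\right\}.
\]
The right-hand side is $\Delta_P(k)$ by~\eqref{eq-sum}.
\end{proof}

\section{An example}\label{sec-example}

Take $w=(2,3,7)$, the weights used as an illustration in~\cite{CMO16}. The point $P_2$ has type
$(7;2,3)$, so we may take $q=2$. The successive terms of~\eqref{eq-sum}, multiplied by $7$, are
$3,1,-1,-3,2,0,-2$. Their partial sums give the following values, which agree with those found
in~\cite{CMO16} from curve germs.
\[
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&6\\ \hline
k=3r \bmod 7&0&3&6&2&5&1&4\\
7\Delta_{P_2}(k)&0&3&4&3&0&2&2
\end{array}
\]
One checks that
\[
\Delta_{P_2}(k+5)-\Delta_{P_2}(k+3)-\Delta_{P_2}(k+2)+\Delta_{P_2}(k)
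\]
equals $-\frac67$ for $k=0$ and $\frac17$ for $k=1,\dots,6$, as predicted by~\eqref{eq-local}.

In the same way, $\Delta_{P_0}(k)=\frac14$ if $2\nmid k$ and $\Delta_{P_1}(k)=\frac13$ if
$3\nmid k$, and they are zero otherwise. For $d=11$, that is $k=23$, Theorem~\ref{thm-main} gives
\[
\Eh_w(11)=\frac{23\cdot11}{84}+1-\frac14-\frac13-\frac37=3.
\]
The three lattice points are $(4,1,0)$, $(1,3,0)$ and $(2,0,1)$.

\section{Proof of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $k\in\ZZ$ put
\[
N(k):=\Eh_w(k-|w|)+\Eh_w(-k),
\qquad
F(k):=N(k)-g_{w,k}+\sum_{i=0}^2\Delta_{P_i}(k).
\]
If $k=d+|w|$ with $d\geq0$, then $N(k)=\Eh_w(d)$. Also $\Delta_{P_i}=0$ when $P_i$ is smooth.
So it suffices to show that $F=0$.

\smallskip
\emph{Step 1: $\nabla_{w_i}\nabla_{w_j}F=0$ for $i\neq j$.}
We treat the pair $(w_0,w_1)$; the others follow by permuting the indices cyclically.
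By inclusion and exclusion,
\[
\Eh_w(n)-\Eh_w(n-w_0)-\Eh_w(n-w_1)+\Eh_w(n-w_0-w_1)
\]
counts the nonnegative solutions of $w_0x+w_1y+w_2z=n$ with $x=y=0$. It is therefore $1$ if $n$ is
a nonnegative multiple of $w_2$, and $0$ otherwise. Applying $\nabla_{w_0}\nabla_{w_1}$ to the two
summands of $N(k)$ produces this expression with $n=k-w_2$ and with $n=-k$, respectively. The
first detects the positive multiples of $w_2$, and the second detects the remaining multiples.
Hence
\[
\nabla_{w_0}\nabla_{w_1}N=\one_{w_2}.
\]
Since $g_{w,k}$ is quadratic in $k$ with leading coefficient $1/(2\bar w)$,
\[
\nabla_{w_0}\nabla_{w_1}g_{w,k}=\frac{w_0w_1}{\bar w}=\frac1{w_2}.
\]
The functions $\Delta_{P_0}$ and $\Delta_{P_1}$ have periods $w_0$ and $w_1$, so the operator kills
them. By~\eqref{eq-local}, it sends $\Delta_{P_2}$ to $\frac1{w_2}-\one_{w_2}$. These contributions
to $\nabla_{w_0}\nabla_{w_1}F$ cancel.

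\smallskip
\emph{Step 2: $F=0$.}
By Step~1, $\nabla_{w_0}F$ has the coprime periods $w_1$ and $w_2$, so it is a constant~$c$.
Consequently $F(k)-F(|w|-k)$ increases by $2c$ whenever $k$ increases by~$w_0$. But this
difference is bounded, because $N(k)$ and $g_{w,k}$ are invariant under $k\mapsto|w|-k$ and the
$\Delta_{P_i}$ are periodic. Thus $c=0$, and $F$ has period~$w_0$. Likewise $F$ has period $w_1$,
so $F$ is constant. Finally, $F(0)=1-1+0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-adj}]
For every $n\in\ZZ$, the cohomology groups of $\cO(n)$ on $\PP^2_w$ have dimensions
$h^0=\Eh_w(n)$, $h^1=0$ and $h^2=\Eh_w(-n-|w|)$, see~\cite[\S1.4]{Dol82}. Multiplication by $f$
gives an exact sequence $0\to\cO(-d)\to\cO\to\cO_\cC\to0$. Since $d>0$, it follows that
\[
\chi(\cO_\cC)=1-\Eh_w(d-|w|).
\]
On the other hand, comparing $\cC$ with its normalization gives
\[
\chi(\cO_\cC)=1-g(\cC)-\sum_{P\in\cC}\dim_\C\bar\cO_{\cC,P}/\cO_{\cC,P}.
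\]
By Proposition~\ref{prop-kappa}, with $p=1$ at the smooth points of $\PP^2_w$, the summand at $P$
is $\kappa_P(f)$. It vanishes wherever $\cC$ is smooth, and the formula follows.
\end{proof}

\begin{remark}
In~\cite{CMO16}, Theorem~\ref{thm-adj} is deduced from the genus formula
$g(\cC)=g_{w,d}-\sum_{P\in\cC}\delta_P(f)$ of~\cite{CMO14}. Here that formula is not used, and it
follows from the results above. Indeed, the identity $F(d)=0$ and Theorem~\ref{thm-adj} give
\[
g(\cC)=g_{w,d}-\sum_{i=0}^2\Delta_{P_i}(d)-\sum_{P\in\cC}\kappa_P(f).
\]
If $P_i\notin\cC$, then $w_i\mid d$ and $\Delta_{P_i}(d)=0$. At the points of $\cC$ one applies
Theorem~\ref{thm-local}, whose proof also covers $p=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR07}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, Undergraduate Texts in
Mathematics, Springer, New York, 2007.

\bibitem{Bin20}
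D.~S.~Binner, \emph{The number of solutions to $ax+by+cz=n$ and its relation to quadratic
residues}, J. Integer Seq. \textbf{23} (2020), Article 20.6.5.

\bibitem{Bla95}
R.~Blache, \emph{Riemann--Roch theorem for normal surfaces and applications}, Abh. Math. Sem.
Univ. Hamburg \textbf{65} (1995), 307--340.

\bibitem{BRZ13}
A.~Buckley, M.~Reid, and S.~Zhou, \emph{Ice cream and orbifold Riemann--Roch}, Izv. Math.
\textbf{77} (2013); arXiv:1208.0457.

\bibitem{Cas00}
E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276,
Cambridge University Press, 2000.

\bibitem{CLMN}
J.~I.~Cogolludo-Agust\'in, T.~L\'aszl\'o, J.~Mart\'in-Morales, and A.~N\'emethi, \emph{Delta
invariant of curves on rational surfaces I. The analytic approach}, arXiv:1911.07539.

\bibitem{CM19}
J.~I.~Cogolludo-Agust\'in and J.~Mart\'in-Morales, \emph{The correction term for the Riemann--Roch
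formula of cyclic quotient singularities and associated invariants}, Rev. Mat. Complut.
\textbf{32} (2019); see also arXiv:1503.02487.

\bibitem{CMO14}
J.~I.~Cogolludo-Agust\'in, J.~Mart\'in-Morales, and J.~Ortigas-Galindo, \emph{Local invariants on
quotient singularities and a genus formula for weighted plane curves}, Int. Math. Res. Not. (2014);
arXiv:1206.1889.

\bibitem{CMO16}
J.~I.~Cogolludo-Agust\'in, J.~Mart\'in-Morales, and J.~Ortigas-Galindo, \emph{Numerical adjunction
formulas for weighted projective planes and lattice points counting}, Kyoto J. Math. \textbf{56}
(2016); arXiv:1506.01168.

\bibitem{DM88}
W.~Dahmen and C.~A.~Micchelli, \emph{The number of solutions to linear Diophantine equations and
multivariate splines}, Trans. Amer. Math. Soc. \textbf{308} (1988), 509--532.

\bibitem{Dol82}
I.~Dolgachev, \emph{Weighted projective varieties}, Group actions and vector fields, Lecture Notes
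in Math. 956, Springer, Berlin, 1982, 34--71.

\bibitem{Gor52}
D.~Gorenstein, \emph{An arithmetic theory of adjoint plane curves}, Trans. Amer. Math. Soc.
\textbf{72} (1952), 414--436.

\bibitem{MM24}
J.~Mart\'in-Morales, \emph{Counting points with Riemann--Roch formulas}, arXiv:2402.18193.

\bibitem{Ser59}
J.-P.~Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, Paris, 1959.

\bibitem{Tei73}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque
\textbf{7--8} (1973), 285--362.

\bibitem{Tsu15}
E.~Tsukerman, \emph{Fourier--Dedekind sums and an extension of Rademacher reciprocity}, Ramanujan
J. \textbf{37} (2015); arXiv:1307.5542.

\end{thebibliography}

\end{document}
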